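\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title{A packing proof of the shadow simplex bounds\\ for curved polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dadush and H\"ahnle proved that the shadow simplex method joins any two vertices
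of an $n$-dimensional polyhedron with $\tau$-wide normal cones by a path of
expected length at most $\frac{8n}{\tau}(1+\ln\frac1\tau)$. They also showed that
an expected $O(\frac{n^3}{\delta}\ln\frac n\delta)$ pivots suffice to optimize
over a polytope with the local $\delta$-distance property.

We derive both theorems from one short volume packing argument. It needs no
surface integrals and lowers the constant $8$ to $2$. The optimization algorithm
becomes simpler too: it pivots to a random objective and then straight to the
target, without recursion and without knowing $\delta$. The diameter proof is
valid in any norm, and so gives the bound $2n^2\Delta(1+\ln(n\Delta))$ for
integer constraint matrices with $n\times n$ subdeterminants at most $\Delta$.
\end{abstract}

\section{Introduction}

To maximize a linear function over a polyhedron $P=\{x\in\R^n: Ax\le b\}$ with
$m$ constraints, the \emph{simplex method} walks along the edges of $P$. Any
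analysis of it must therefore show that the graph of $P$ contains short paths.
In general, the known upper bounds on the diameter of this graph are
quasi-polynomial~\cite{KK92}. The linear bound conjectured by Hirsch is
false~\cite{San12}, and a superpolynomial lower bound has recently been reported
(see the account in~\cite{CW26}).

Much more is known when $A$ is well conditioned. Dyer and Frieze~\cite{DF94}
obtained a polynomial diameter bound for totally unimodular $A$. Bonifas et
al.~\cite{BSEHN14} proved by volume expansion that the diameter is
$O(n^4\Delta^2\ln(n\Delta))$ when $A$ is integral with all subdeterminants at
most $\Delta$. Algorithmic results in terms of a geometric parameter $\delta$ are
due to Brunsch and R\"oglin~\cite{BR13}, Eisenbrand and Vempala~\cite{EV17}, and
Brunsch, Gro{\ss}wendt and R\"oglin~\cite{BGR15}.

Dadush and H\"ahnle~\cite{DH16} showed that for a short path it is enough that
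every normal cone contain a large ball. They follow three line segments through
the normal fan, perturbed by an exponentially distributed vector. To count the
crossings they prove two estimates for integrals over shifted facets, one for
translating the perturbation and one for dilating it, and then condition on the
perturbation being short. These estimates do not reach an arbitrary target
objective. Their optimization algorithm therefore stops near the target,
identifies one optimal constraint and recurses on a facet.

In this paper a single comparison of volumes replaces the two estimates, the
conditioning and the recursion.

\section{Results}
\label{sec:results}

Let $P=\{x\in\R^n:Ax\le b\}$ be a polyhedron with at least one vertex, and let
$a_1,\dots,a_m$ be the rows of $A$. The \emph{normal cone} $N_v$ of a vertex $v$
consists of the objectives maximized at $v$. We write $\cT$ for the set of these
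cones, the \emph{normal fan}, and $\Sigma$ for their union. The unit ball of the
norm $\|\cdot\|$ is $\cB$. The reader may take the norm to be Euclidean, as it is
in~\cite{DH16}, but we use this only in connection with the $\delta$-distance
property.

\begin{definition}[$\tau$-wide polyhedra]
Let $0<\tau\le1$. A cone $C$ is \emph{$\tau$-wide} if $u+\tau\cB\subseteq C$ for
some $u\in\cB$, which we call a \emph{center} of $C$. We call $P$ $\tau$-wide if
all cones in $\cT$ are.
\end{definition}

The main result is the diameter theorem of~\cite{DH16}, with $2$ in place of $8$.

\begin{theorem}[Diameter bound, see Theorem~\ref{thm:diam-detail}]
\label{thm:diam}
The graph of a $\tau$-wide pointed polyhedron $P\subseteq\R^n$ has diameter at
most $\frac{2n}{\tau}(1+\ln\frac1\tau)$. The shadow simplex method constructs a
path between any two given vertices whose expected length obeys this bound.
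\end{theorem}

As in~\cite{DH16}, $P$ may be unbounded or degenerate, and the construction takes
as input centers of the two normal cones and a random direction in $\Sigma$. To
count pivots between bases, rather than edges, one needs a stronger hypothesis.

\begin{definition}[$\delta$-distance property]
$P$ has the \emph{local $\delta$-distance property} if, in every feasible basis,
each row $a_i$ has Euclidean distance at least $\delta\|a_i\|$ from the span of
the other rows of that basis.
\end{definition}

\begin{theorem}[Optimization, see Theorem~\ref{thm:opt-detail}]
\label{thm:opt}
Let $P\subseteq\R^n$ be a polytope with $m$ constraints and the local
$\delta$-distance property. Starting from any vertex, any linear objective can be
maximized with an expected $O(\frac{n^3}{\delta}\ln\frac n\delta)$ shadow simplex
pivots, at a cost of $O(mn)$ arithmetic operations each. The algorithm does not
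need to know $\delta$.
\end{theorem}

The results of~\cite{DH16} on unbounded programs and on feasibility are
reductions to this theorem, and we do not repeat them. Finally, a different
choice of norm in Theorem~\ref{thm:diam} gives the following.

\begin{corollary}[Bounded subdeterminants, see Section~\ref{sec:subdet}]
\label{cor:subdet}
If $A\in\Z^{m\times n}$ has rank $n$ and its $n\times n$ subdeterminants are at
most $\Delta$ in absolute value, then $P$ has diameter at most
$2n^2\Delta(1+\ln(n\Delta))$.
\end{corollary}

The bound in~\cite{DH16} is $O(n^3\Delta^2\ln(n\Delta))$, with $\Delta$ bounding
the subdeterminants of all sizes. We are not aware of an earlier statement of the
corollary.

\paragraph{Shadow Simplex Method}
This method~\cite{GS55} moves the objective along a line segment and pivots
whenever the objective enters a new normal cone. All our segments have one
endpoint at the random vector
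\[
  X \text{ uniformly distributed in } K:=\Sigma\cap\cB .
\]
For $d\in\Sigma$, the points of $[X,d)$ are positive multiples of the points of
the ray $X+\R_+d$. Let $L(X,d)$ be the number of cones of $\cT$ that meet this
ray, minus one. Almost surely, this is the length of the shadow simplex path from
$X$ to $d$ (Lemma~\ref{lem:path}). We bound it by the number of scales at which
the cones of $\cT$ occur, as seen from $d$.

\begin{theorem}[Intersection bound, see Section~\ref{sec:int}]
\label{thm:int}
Let $P$ be $\tau$-wide and $d\in\Sigma$. Suppose that each nonzero distance
$\dist(d,C)$, $C\in\cT$, lies in one of the intervals
$[\alpha_1,\beta_1],\dots,[\alpha_k,\beta_k]\subset(0,\infty)$. Then
\[
  \E[L(X,d)]\le\frac n\tau\sum_{i=1}^k\Bigl(1+\ln\frac{\beta_i}{\alpha_i}\Bigr).
\]
\end{theorem}

The idea is as follows. If a short piece of the ray meets a cone $C$, then a
small push along the center of $C$ moves the \emph{endpoint} of that piece into
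$C$. A piece can meet many cones, but its endpoint lies in the interior of at
most one. So the pushes turn overlapping sets of values of $X$ into essentially
disjoint ones, and these fit into a slightly larger copy of $K$.

One interval is enough for the diameter bound, and $n$ intervals are enough for
optimization.

\begin{theorem}
\label{thm:diam-detail}
Let $P$ be $\tau$-wide, let $v$ be a vertex, and let $c$ be a center of $N_v$.
The shadow simplex path from $X$ to $c$ ends at $v$, and
$\E[L(X,c)]\le\frac n\tau(1+\ln\frac1\tau)$. Consequently Theorem~\ref{thm:diam}
holds.
\end{theorem}

\begin{proof}
Every cone $C\ne N_v$ of $\cT$ contains $0$ and misses the interior of
$c+\tau\cB$. Hence $\dist(c,C)\in[\tau,1]$. In particular the path ends at $v$,
and Theorem~\ref{thm:int} gives the bound.

If $c'$ is a center for a second vertex $v'$, follow $[c,X]$ and then $[X,c']$.
This walk leads from $v$ to $v'$ and has length $L(X,c)+L(X,c')$. Its expected
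length is at most $\frac{2n}\tau(1+\ln\frac1\tau)$, and the distance from $v$ to
$v'$ is no larger.
\end{proof}

\paragraph{Related Work}
The closest work is~\cite{DH16} itself. We keep from it the view of a shadow path
as a line in the normal fan, the detour through a random objective, and the idea
of moving along the center of each cone and summing over disjoint cones. The
approach goes back to Bonifas and Dadush~\cite{BD15}, who count the Voronoi cells
crossed by a randomly shifted segment. They already use a uniform shift, a limit
over short pieces and a non-Euclidean norm.

In smoothed analysis, Bach and Huiberts~\cite{BH25} simplify the path
of~\cite{DH16} to a single ray from a random objective, as we do. A related
translation into the interior of a normal cone underlies the ``good multiplier''
estimate of Bach, Black, Huiberts and Kafer~\cite{BBHK25}. The principle that a
well-conditioned program has only a few critical scales is familiar from the
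interior point method of Vavasis and Ye~\cite{VY96}.

Our contribution is to count cones by a packing argument
(Lemma~\ref{lem:packing}), and to let the size of the push depend on
$\dist(d,C)$. The second point is what removes the recursion.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and checks that the ray gives a path.
Section~\ref{sec:opt} deduces the optimization theorem from
Theorem~\ref{thm:int}, which is proved in Section~\ref{sec:int}.
Section~\ref{sec:pivot} recalls how to pivot under degeneracy, and
Section~\ref{sec:subdet} proves Corollary~\ref{cor:subdet}. The diameter bound
uses only Lemma~\ref{lem:path} and Section~\ref{sec:int}.

\section{Notation and definitions}
\label{sec:prelim}

We write $\R_+=[0,\infty)$, $[s,s']d=\{td:s\le t\le s'\}$ and
$\dist(d,C)=\min_{p\in C}\|d-p\|$. A \emph{basis} is a set $B$ of $n$ indices of
linearly independent rows. It is \emph{feasible} if the solution of $A_Bx=b_B$
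lies in $P$. We put $\cone(B)=\cone(a_i:i\in B)$. We call $P$
\emph{nondegenerate} if exactly $n$ constraints are tight at each vertex. In that
case $\cT$ consists of the cones of the feasible bases.

We use the standard properties of the normal fan. Its cones are finitely many,
polyhedral and $n$-dimensional, and any two meet in a common proper face. Their
union $\Sigma$ is a convex cone, equal to $\R^n$ if $P$ is bounded. Two vertices
are adjacent exactly when their cones share a facet.

\begin{lemma}
\label{lem:path}
Let $d\in\Sigma$. Almost surely, the ray $X+\R_+d$ starts in the interior of a
cone of $\cT$ and passes from each cone it meets to the next through the relative
interior of a common facet. The last cone contains $d$. The corresponding
vertices thus form a path of length $L(X,d)$ that ends at a maximizer of $d$.
\end{lemma}

\begin{proof}
The ray meets a face $F$ only if $X\in F-\R_+d$, and this is a null set unless
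$F$ and $d$ together span $\R^n$. So almost surely $X$ is interior to a cone, and
the ray meets the boundary of a cone only by crossing a facet transversally at a
relative interior point. Since the ray stays in $\Sigma$, on leaving a cone it
enters the neighbor across that facet. By convexity it never returns. The last
cone contains $X+sd$ for all large $s$, and hence contains
$d=\lim_{s\to\infty}(X+sd)/s$.
\end{proof}

\section{Optimization}
\label{sec:opt}

In this section the norm is Euclidean, $P$ is a polytope with the local
$\delta$-distance property, and the rows are scaled to unit length. Every
feasible basis $B$ then satisfies
\begin{equation}
\label{eq:coord}
  \Bigl\|\sum_{j\in B}\lambda_ja_j\Bigr\|\ge\delta|\lambda_i|
  \qquad\text{for all }\lambda\in\R^B\text{ and }i\in B,
\end{equation}
because the left side is at least $|\lambda_i|$ times the distance from $a_i$ to
the span of the other rows in $B$. The first lemma is from~\cite{DH16}. The
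Lipschitz argument in the second is a one-coordinate version of an argument given
there.

\begin{lemma}
\label{lem:wide}
In any norm, if a basis $B$ satisfies~\eqref{eq:coord} and its rows lie in $\cB$,
then $\cone(B)$ is $\frac\delta n$-wide with center $\frac1n\sum_{i\in B}a_i$.
\end{lemma}

\begin{proof}
This point lies in $\cB$, and its coordinates in the basis all equal $1/n$.
By~\eqref{eq:coord}, adding a vector of norm at most $\delta/n$ changes each
coordinate by at most $1/n$.
\end{proof}

\begin{lemma}
\label{lem:scales}
Suppose that $P$ is nondegenerate. Let $d=\sum_{i\in B}\lambda_ia_i$ with $B$
feasible and $\lambda\ge0$. Then each nonzero distance $\dist(d,C)$, $C\in\cT$,
lies in $[\delta\lambda_i,n\lambda_i]$ for some $i\in B$ with $\lambda_i>0$.
\end{lemma}

\begin{proof}
Let $C=\cone(B')$ with $d\notin C$, and choose $i\in B\setminus B'$ with
$\lambda_i$ largest. Deleting the terms outside $B'$ from $d$ leaves a point of
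$C$. Hence $0<\dist(d,C)\le n\lambda_i$.

For $y\in\R^n$, let $\phi(y)$ be the optimal dual multiplier of constraint $i$ in
$\max_{x\in P}\pr yx$. It is unique, since every optimal dual solution is
supported on the $n$ independent constraints tight at an optimal vertex. On each
cone of $\cT$, the function $\phi$ is either zero or a coordinate with respect to
the basis of that cone, so it is $\frac1\delta$-Lipschitz there
by~\eqref{eq:coord}. Any segment splits into finitely many pieces, each within
one cone, so $\phi$ is $\frac1\delta$-Lipschitz on $\R^n$. Since
$\phi(d)=\lambda_i$ and $\phi=0$ on $C$, we get $\dist(d,C)\ge\delta\lambda_i$.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1.} Input: a polytope $P$, a vertex $v$ and an objective $d$.
\begin{enumerate}
\item Choose a basis $B_0$ of constraints tight at $v$, and set
      $c=\frac1n\sum_{i\in B_0}a_i$.
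\item Sample $X$ uniformly from the unit ball.
\item Starting at $B_0$, follow $[c,X]$ and then $[X,d]$ by shadow simplex pivots
      on the symbolically perturbed polytope $P_\eps$ of
      Section~\ref{sec:pivot}. Return the last basis.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}
\label{thm:opt-detail}
Algorithm~1 returns an optimal basis for $d$ after an expected number of at most
$\frac{n^2(n+1)}{\delta}(1+\ln\frac n\delta)$ pivots. Each pivot takes $O(mn)$
arithmetic operations, after $O(mn^2)$ operations of initialization.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perturb}, $P_\eps$ is a nondegenerate polytope, $B_0$ is
feasible for it, and its feasible bases are feasible for $P$. It therefore has
the local $\delta$-distance property, and by Lemma~\ref{lem:wide} it is
$\frac\delta n$-wide with $c$ a center of $\cone(B_0)$.

By Theorem~\ref{thm:diam-detail}, the first segment takes at most
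$\frac{n^2}\delta(1+\ln\frac n\delta)$ pivots in expectation. By
Lemma~\ref{lem:scales}, Theorem~\ref{thm:int} applies to $d$ with at most $n$
intervals, each of ratio $n/\delta$. So the second segment takes at most
$\frac{n^3}\delta(1+\ln\frac n\delta)$ pivots in expectation.

The last basis is feasible for $P$ and its cone contains $d$, so it is optimal.
The operation counts are verified in Section~\ref{sec:pivot}.
\end{proof}

\section{Intersection bounds}
\label{sec:int}

Let $P$ be $\tau$-wide and $d\in\Sigma$. Fix a center $u_C$ of each cone
$C\in\cT$, and note that $u_C\in K$.

\begin{lemma}
\label{lem:packing}
Let $s,r\ge0$ and $h>0$. Suppose that $\dist(d,C)\le r$ for every $C\in\cT$ with
$s\cdot\dist(d,C)\le1$. Then the expected number of cones that meet the segment
$X+[s,s+h]d$ is at most $(1+hr/\tau)^n$.
\end{lemma}

\begin{proof}
Put $\eta=hr/\tau$, and let $K_C$ be the set of $x\in K$ for which $x+[s,s+h]d$
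meets $C$. We claim that
\begin{equation}
\label{eq:pack}
  K_C+\eta u_C\ \subseteq\ (1+\eta)K\,\cap\,\bigl(C-(s+h)d\bigr).
\end{equation}
Let $x\in K_C$. Then $x+\eta u_C\in(1+\eta)K$ by convexity of $K$. Choose
$t\in[s,s+h]$ with $x+td\in C$. As $C$ is a cone,
$s\cdot\dist(d,C)\le\dist(td,C)\le\|x\|\le1$, so there is a point $p\in C$ with
$\|d-p\|\le r$. With $\theta=s+h-t\in[0,h]$ we have
\[
  x+\eta u_C+(s+h)d\;=\;(x+td)\;+\;\theta p\;+\;\bigl(\eta u_C+\theta(d-p)\bigr).
\]
All three terms lie in $C$, the last because $\|\theta(d-p)\|\le hr=\eta\tau$.
So their sum lies in $C$, which proves~\eqref{eq:pack}.

The sets $C-(s+h)d$, $C\in\cT$, overlap only in null sets. By~\eqref{eq:pack},
the expected number of cones met is therefore
\[
  \sum_{C\in\cT}\frac{\vol(K_C)}{\vol(K)}
  \le\frac{\vol((1+\eta)K)}{\vol(K)}=(1+\eta)^n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
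For $s\ge0$, with the convention $1/0=\infty$, let
\[
  g(s)=\sum_{i\,:\,\alpha_is\le1}\min\{\beta_i,1/s\},
  \qquad\text{so that}\qquad
  \int_0^\infty g(s)\,ds=\sum_{i=1}^k\Bigl(1+\ln\frac{\beta_i}{\alpha_i}\Bigr).
\]
The function $g$ is bounded, nonincreasing, and zero for large $s$. If
$\dist(d,C)\in[\alpha_i,\beta_i]$ and $s\cdot\dist(d,C)\le1$, then
$\alpha_is\le1$ and $\dist(d,C)\le\min\{\beta_i,1/s\}\le g(s)$. So
Lemma~\ref{lem:packing} applies with $r=g(s)$.

Cut the ray into the pieces $X+[jh,(j+1)h]d$ for $j=0,1,\dots$, and let $M_j$ be
the number of cones that meet piece $j$. Consecutive pieces share an endpoint,
and hence a cone, so $L(X,d)\le\sum_j(M_j-1)$. Therefore
\[
  \E[L(X,d)]\le\sum_{j\ge0}\Bigl(\Bigl(1+\frac{h\,g(jh)}{\tau}\Bigr)^n-1\Bigr)
  =\frac n\tau\sum_{j\ge0}h\,g(jh)+O(h).
\]
Here the error is $O(h)$ as $h\to0$ because only $O(1/h)$ terms are nonzero and
each contributes an error of $O(h^2)$. The last sum is a Riemann sum for
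$\int_0^\infty g$, so letting $h\to0$ completes the proof.
\end{proof}

\section{The shadow simplex method with symbolic perturbation}
\label{sec:pivot}

This section is the classical lexicographic method~\cite{DOW55}, used in the same
way in~\cite{DH16}. Let $P$ be a polytope, and order its constraints so that the
feasible basis $B_0$ comes last. Put
\[
  P_\eps=\{x\in\R^n: \pr{a_j}{x}\le b_j+\eps^j\text{ for }j=1,\dots,m\}.
\]
This is again a polytope, since it has the same constraint matrix as $P$.

\begin{lemma}
\label{lem:perturb}
For all sufficiently small $\eps>0$, the polytope $P_\eps$ is nondegenerate, its
feasible bases are feasible for $P$, and $B_0$ is one of them.
\end{lemma}

\begin{proof}
For a basis $B$ and $j\notin B$, write $a_j=\sum_{i\in B}t_{ji}a_i$. At the basic
solution of $B$, constraint $j$ has slack
\[
  \sigma_j(\eps)=\Bigl(b_j-\sum_{i\in B}t_{ji}b_i\Bigr)+\eps^j
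                 -\sum_{i\in B}t_{ji}\eps^i .
\]
These finitely many polynomials are nonzero, so for small $\eps$ each has the
sign of its lowest-order nonzero term. No slack vanishes, which gives
nondegeneracy. A basis that is infeasible for $P$ has a slack with negative
constant term, so it is infeasible for $P_\eps$. For $B=B_0$, the lowest-order
term of $\sigma_j$ is a positive constant or $\eps^j$.
\end{proof}

To follow a segment, we store the tableau $(t_{ji})$ and the coordinates of the
two endpoints in the current basis $B$. Finding $B_0$ and computing these data
takes $O(mn^2)$ operations.

As the objective moves, its coordinates change linearly. If none turns negative
before the end of the segment, we stop. Otherwise the first index $i$ whose
coordinate turns negative leaves $B$; it is almost surely unique by
Lemma~\ref{lem:path}. Giving constraint $i$ slack $\theta$ changes $\sigma_j$ to
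$\sigma_j+t_{ji}\theta$. So the entering index is the $j$ with $t_{ji}<0$ that
minimizes $\sigma_j/|t_{ji}|$.

Each of these ratios is a polynomial in $\eps$ with at most $n+2$ terms. With $B$
kept sorted, two of them are compared lexicographically in $O(n)$ operations, and
no value of $\eps$ is needed. The stored data then receive a rank-one update.
Altogether a pivot takes $O(mn)$ operations.

\section{Bounded subdeterminants}
\label{sec:subdet}

\begin{proof}[Proof of Corollary~\ref{cor:subdet}]
Use the norm whose unit ball is $\cB=\conv\{\pm a_1,\dots,\pm a_m\}$. By Cramer's
rule, each coordinate of a row $a_j$ in a basis $B$ is a ratio of two $n\times n$
subdeterminants, and so is at most $\Delta$ in absolute value. By convexity, the
same bound holds for every point of $\cB$. This is~\eqref{eq:coord} with
$\delta=1/\Delta$.

Every normal cone contains the cone of a basis, so $P$ is
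$\frac1{n\Delta}$-wide by Lemma~\ref{lem:wide}. Now apply
Theorem~\ref{thm:diam}.
\end{proof}

For totally unimodular matrices the bound is $2n^2(1+\ln n)$. The dependence on
$\Delta$ is optimal up to the logarithm: a polygon with the edge normals
$\pm(0,1)$ and $\pm(1,j)$, $0\le j\le\Delta$, has diameter $\Delta+2$.

\end{document}
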